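\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pc}{\mathcal P_2}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Kc}{\mathcal K}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Comparison and uniqueness of viscosity solutions\\ for the mean-field Bellman equation}
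\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Bellman equation of McKean--Vlasov control with common noise. The drift and both volatilities are Lipschitz functions of the state, the control and their joint law, and the volatilities may degenerate. We prove that the value function is the only continuous viscosity solution of quadratic growth, in the unmodified sense of Crandall and Lions. For semicontinuous sub- and supersolutions, comparison holds at every measure of finite entropy, and it holds everywhere if one control value makes the idiosyncratic noise nondegenerate. Two examples show the limits of the theorem: semicontinuous comparison can fail at Dirac masses, and uniqueness can fail for nonconvex Hamiltonians, even among Lipschitz solutions. As an application, in the setting where Pham and Wei compared Lipschitz feedback controls with open-loop controls, we show that the two values agree at every initial law of finite entropy.
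\end{abstract}

\section{Introduction}

This paper concerns uniqueness for the dynamic programming equation of mean-field, or McKean--Vlasov, stochastic control. Pham and Wei \cite{PW} derived this equation for coefficients that depend on the joint law of the state and the control. Under Lipschitz assumptions they stated a comparison principle for semicontinuous viscosity solutions, by lifting the equation to a Hilbert space. It was later observed that the link between the lifted equation and the original one is unclear, in part because smooth functions of a measure need not have twice Fr\'echet differentiable lifts; see \cite[Remark 3.6]{CGKPR} and \cite{BLPR}. The natural question is then whether comparison holds with the plain Crandall--Lions definition, in which test functions are smooth functions of time and of the law of the state.

For controlled and degenerate volatility, the closest results are the following. Cosso, Gozzi, Kharroubi, Pham and Rosestolato \cite{CGKPR} introduced a method based on particle approximations, for bounded data and a smooth volatility that does not depend on the law. Cheung, Tai and Qiu \cite{CTQ} revisited that argument and strengthened one half of the definition by admitting test functions of the joint law of the state and the control. Bayraktar, Cheung, Ekren, Qiu, Tai and Zhang \cite{BCEQTZ} use the same modification, and explain in their Remark following the definition why their proof needs it. They allow an uncontrolled, state-dependent common noise, with $W_1$-Lipschitz data and volatilities independent of the law. Zhou, Touzi and Zhang \cite{ZTZ} treat dynamics as general as ours, but they work on a space of processes, and their test functions have a singular part that is not law invariant. Other modified notions appear in \cite{WZ,Ber}.

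A second line of work doubles the variables. It relies on negative Sobolev norms and corresponding structure conditions \cite{SY,BEHZ}, or on the smoothing effect of a nondegenerate noise \cite{DS,DJS,BL}. The recent paper \cite{BEHZ2} reaches a smooth, uncontrolled common noise depending on the state and its law, in dimension one. Some of these results cover nonconvex Hamiltonians or unbounded drifts, and are not contained in ours.

Our objective is to prove comparison for the Bellman equation with the plain definition and with Lipschitz coefficients only. In Theorem \ref{main}, both the idiosyncratic and the common volatility may be controlled, degenerate, of linear growth, and $W_2$-Lipschitz in the joint law. The costs are merely continuous, with quadratic growth. We show that every lower semicontinuous supersolution lies above the value function, and that every upper semicontinuous subsolution lies below it at all measures of finite entropy. Uniqueness of continuous solutions follows. To our knowledge this is new even without common noise and without dependence on the law of the control. The restriction on semicontinuous subsolutions cannot be dropped: the unrestricted statement of \cite{PW} fails at Dirac masses (Example \ref{ex1}). Convexity of the Hamiltonian cannot be dropped either (Example \ref{ex2}).

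The proof has two parts. We first show that a function which is a submartingale along the controlled flows, up to the running cost, can be replaced by smooth approximate subsolutions. The strategy of comparing with a smoothed solution goes back to Lions \cite{Lio} and is used in \cite{CGKPR}. Our smoothing combines a sup-convolution, in the spirit of Krylov's shaking of coefficients \cite{Kry}, with the Fej\'er mollification of Cecchin and Delarue \cite{CD}. It needs no particle system and no regularity theory.

The second part is the main one. An open-loop control may treat two particles at the same position differently, and a test function of the law of the state cannot see this. We penalize the entropy of the joint law of state and control. At a contact point the conditional law of the control is then a smooth Gibbs kernel, which can be used as a randomized feedback, as in the mimicking arguments of \cite{Gyo,Lac}. The singular terms created by this kernel cancel exactly against the entropy production. Entropy penalization was used for comparison in \cite{FK,DS}, where a nondegenerate noise dissipates the entropy. Here we use instead that Lipschitz flows create entropy at a bounded rate.

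The paper is organized as follows. Section 2 sets up the control problem. Section 3 presents the Bellman equation and states the main theorem. Section 4 contains the smoothing argument, and Section 5 the entropy argument and the proof of the theorem. Section 6 deals with closed-loop controls and gives the two counterexamples.

\section{McKean--Vlasov control problem}

Let $A\subset\R^m$ be closed and nonempty, and let $Q=[0,T]\times\Pc(\R^d)$. We write $\la\chi,\mu\ra=\int\chi\,d\mu$ and $\|\mu\|^2=\la|x|^2,\mu\ra$. The set of $\lambda\in\Pc(\R^d\times A)$ with first marginal $\mu$ is denoted by $\Pi(\mu)$. When $\lambda$ is a joint law, $\mu$ with the same decorations is its first marginal. A function has \emph{quadratic growth} if its absolute value is at most $C(1+\|\mu\|^2)$. Matrices carry the Frobenius norm.

Let $B$ and $B^0$ be independent Brownian motions of dimensions $n$ and $n_0$, and let $\vartheta$ be an independent uniform random variable. A \emph{control} at $(t,\mu)$ is a pair $(\xi,\alpha)$. Here $\xi$ is a function of $\vartheta$ with law $\mu$, and $\alpha$ is a square integrable $A$-valued process, progressively measurable for the filtration generated by $\vartheta$ and the increments of $(B,B^0)$ after $t$. Any further randomness independent of these increments can be encoded in $\vartheta$, and we enlarge $\vartheta$ freely. The state solves
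\begin{equation}\label{sde}
dX_s=b(s,X_s,\alpha_s,\lambda_s)\,ds+\sigma(s,X_s,\alpha_s,\lambda_s)\,dB_s+\sigma^0(s,X_s,\alpha_s,\lambda_s)\,dB^0_s,\qquad X_t=\xi,
\end{equation}
where $\lambda_s=\Law(X_s,\alpha_s\,|\,B^0)$. The value function is
\[
v(t,\mu)=\inf_{(\xi,\alpha)}\E\Big[\int_t^TF(s,\lambda_s)\,ds+G(\mu_T)\Big].
\]
The dynamics and costs of \cite{PW} correspond to $\sigma^0=0$, $F(t,\lambda)=\la f(t,\cdot,\cdot,\lambda),\lambda\ra$ and $G(\mu)=\la g(\cdot,\mu),\mu\ra$. We call $\bb=(b,\sigma,\sigma^0)$ a \emph{system}, and make two standing assumptions.

\medskip\noindent{\bf (H1)} There are a constant $L$ and a nondecreasing modulus $\omega$ such that
\begin{align*}
|\bb(t,x,a,\lambda)-\bb(t',x',a',\lambda')|&\le\omega(|t-t'|)+L\big(|x-x'|+|a-a'|+W_2(\lambda,\lambda')\big),\\
|\bb(t,x,a,\lambda)|&\le L(1+|x|+\|\mu\|).
\end{align*}

\noindent{\bf (H2)} $F$ and $G$ are continuous with quadratic growth. For each compact $\Kc\subset\Pc(\R^d)$, we have $F(t',\lambda')-F(t,\lambda)\to0$ as $|t-t'|+W_2(\lambda,\lambda')\to0$, uniformly over $t$ and over $\lambda$ with $\mu\in\Kc$.

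\medskip
The uniformity in (H2) is automatic when $A$ is compact. A system satisfying (H1), with any control set and any noise dimensions, is said to have \emph{size} $(L,\omega)$.

Equation \eqref{sde} has a unique solution. Uniformly in the control, and for all $p\ge2$, it satisfies the standard estimates
\begin{equation}\label{mom}
\begin{gathered}
\E\sup_s|X_s|^2\le C(1+\|\mu\|^2),\qquad \E\sup_s\|\mu_s\|^p\le C_p(1+\|\mu\|^p),\\
\E|X_s-X_{s'}|^2\le C(1+\|\mu\|^2)|s-s'|.
\end{gathered}
\end{equation}
Two solutions started from $(t,\xi)$ and $(t',\xi')$, with the same control process and noises indexed by elapsed time, satisfy
\begin{equation}\label{stab}
\E|X_{t+r}-X'_{t'+r}|^2\le C\big(\E|\xi-\xi'|^2+\omega(|t-t'|)^2\big).
\end{equation}
With the coefficients evaluated at $(t,x,a,\lambda)$, set
\[
\mathsf L\chi=b\cdot\nabla\chi+\tfrac12\tr\big((\sigma\sigma^\top+\sigma^0\sigma^{0\top})D^2\chi\big).
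\]
For $\chi\in C^2$ with bounded Hessian, and with $\sigma^0_e$ the $e$-th column of $\sigma^0$,
\begin{equation}\label{fp}
d\la\chi,\mu_s\ra=\la\mathsf L\chi,\lambda_s\ra\,ds+\sum_e\la\sigma^0_e\cdot\nabla\chi,\lambda_s\ra\,dB^{0,e}_s.
\end{equation}

The lack of local compactness will be handled by the following functions. For $R\ge1$ let
\[
p_R(r)=\frac{(1+r^2)^2}{R^2+r^2},\qquad \psi_R(x)=\sum_{l=1}^dp_R(x_l).
\]
Then $\psi_R\le d+|x|^2$ and $\psi_R\downarrow0$ as $R\to\infty$. Hence $\la\psi_R,\mu\ra\to0$ uniformly on compact sets. Moreover
\begin{equation}\label{tail}
\tfrac12(1+|x|^2)1_{|x|\ge R}\le p_R(|x|)\le d^2\psi_R(x).
\end{equation}
Fix $K\ge1+8L^2$, large in terms of $L$ and $d$. A \emph{gauge} is a function
\[
\Gamma(t,\mu)=e^{K(T-t)}\sum_{k\ge1}c_k\la\psi_{R_k},\mu\ra,\qquad c_k\ge0,\quad R_k\ge1.
\]
It is \emph{finite} if $\sum c_k<\infty$, and \emph{coercive} if all the $c_k$ equal the same positive number. A coercive gauge may take the value $+\infty$. Let $\Uc$ be the set of upper semicontinuous functions $Q\to[-\infty,\infty)$ that are bounded above by $C(1+\|\mu\|^2)$ for some $C$.

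\begin{Lemma}\label{gauge}
(i) For every system of size $(L,\omega)$, $\la\mathsf L\psi_R,\lambda\ra\le K\la\psi_R,\mu\ra$. Consequently $\E\,\Gamma(s,\mu_s)\le\Gamma(t,\mu)$ for every gauge and every control at $(t,\mu)$.

(ii) There are coercive gauges that are arbitrarily small on a given compact set. If $\Gamma$ is coercive and $U\in\Uc$, then $U-\Gamma$ is bounded above and has compact superlevel sets.

(iii) Let $S\not\equiv-\infty$ be upper semicontinuous and bounded above on $Q$, let $z_0\in Q$ and $\eta\in(0,1)$. There is a finite gauge $\Gamma$ with $\Gamma(z_0)\le\eta$ such that $S-\Gamma$ attains its maximum.
\end{Lemma}

\begin{proof}
(i) The function $k_R(r)=(1+r^2)/(R^2+r^2)$ is nondecreasing in $|r|$, and $|p_R'|\le C(1+|r|)k_R$, $|p_R''|\le Ck_R$ with $C$ universal. So $|\mathsf L\psi_R|\le C(1+|x|^2+\|\mu\|^2)k_R(|x|)$. By Chebyshev's association inequality, $\|\mu\|^2\la k_R(|x|),\mu\ra\le\la|x|^2k_R(|x|),\mu\ra$. Now use \eqref{tail} and \eqref{fp}.

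(ii) For the first claim, let $R_k$ increase fast enough. For the second, \eqref{tail} gives $\Gamma\ge c\,j\la|x|^21_{|x|\ge R},\mu\ra$ for each $j$, where $R=\max_{k\le j}R_k$ and $c>0$ is fixed. Hence $U-\Gamma$ is bounded above, and on each superlevel set first $\|\mu\|$ and then $\Gamma$ are bounded. The second moments are therefore uniformly integrable on this closed set.

(iii) The construction is of Borwein--Preiss type \cite{BP}; see \cite{CGKPR,BL2} for other variational principles on $\Pc$. Let $S_0=S$. Given $S_{k-1}$, choose $z_k$ with $S_{k-1}(z_k)\ge\sup S_{k-1}-4^{-k}$. Then choose $R_k$ so that $\Gamma_k=2^{-k}e^{K(T-t)}\la\psi_{R_k},\mu\ra$ is at most $\eta4^{-k}$ at $z_0,\dots,z_k$, and put $S_k=S_{k-1}-\Gamma_k$. With $\Gamma=\sum\Gamma_k$ we get $(S-\Gamma)(z_k)\ge\sup S_{k-1}-3\cdot4^{-k}$. So any $4^{-k}$-maximizer $z=(t,\mu)$ of $S-\Gamma$ satisfies
\[
\Gamma_k(z)\le S_{k-1}(z)-(S-\Gamma)(z)\le4\cdot4^{-k},
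\]
whence $\la\psi_{R_k},\mu\ra\le4\cdot2^{-k}$. By \eqref{tail}, maximizing sequences are relatively compact.
\end{proof}

\section{Dynamic programming and Bellman equation}

\subsection{Dynamic programming principle}

The next result is of a well-known type \cite{PW,DPT,ZTZ}. We recall the argument in our setting.

\begin{Proposition}\label{dpp}
The function $v$ is continuous with quadratic growth, and for $t\le t'\le T$,
\begin{equation}\label{eqdpp}
v(t,\mu)=\inf_{(\xi,\alpha)}\E\Big[\int_t^{t'}F(s,\lambda_s)\,ds+v(t',\mu_{t'})\Big].
\end{equation}
\end{Proposition}

\begin{proof}
The growth follows from \eqref{mom}. Let the initial points range over a compact set. By Lemma \ref{gauge} and \eqref{mom}, the random measures $\mu_s$ are tight in $\Pc(\R^d)$ and the variables $\|\mu_s\|^2$ are uniformly integrable, uniformly in $s$ and in the control. Together with \eqref{stab} and (H2), this shows that the costs of two controls with the same process $\alpha$ (shifted in time, and prolonged by a constant if needed) are uniformly close when $|t-t'|+\E|\xi-\xi'|^2$ is small. Hence $v$ is continuous.

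Fix the path of $B^0$ up to $t'$. Then $(X_{t'},\alpha|_{[t',T]})$ is a control at $(t',\mu_{t'})$, once $\vartheta$ is enlarged by the past of $B$. This gives $\ge$ in \eqref{eqdpp}.

Conversely, fix a control on $[t,t']$ and a compact set that contains $\mu_{t'}$ with probability close to one. Divide it into finitely many Borel sets of small diameter. In the $i$-th set pick $\nu_i$, and pick an almost optimal control $(\xi^i,\alpha^i)$ at $(t',\nu_i)$. Optimal plans can be selected measurably \cite[Corollary 5.22]{Vil}. So when $\mu_{t'}$ lies in the $i$-th set, fresh randomness yields a variable $\vartheta'$ which, given $B^0$, is uniform and makes $(X_{t'},\xi^i(\vartheta'))$ an optimal coupling. Continue with $\alpha^i$, using $\vartheta'$ in place of $\vartheta$. Outside the compact set use a constant control. The uniform closeness of costs gives $\le$.
\end{proof}

\subsection{Bellman equation}

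In terms of Lions derivatives, define for $\lambda\in\Pi(\mu)$
\begin{align*}
\Lc^\lambda\varphi(t,\mu)={}&\partial_t\varphi+\int\Big[b\cdot\partial_\mu\varphi(x)+\tfrac12\tr\big((\sigma\sigma^\top+\sigma^0\sigma^{0\top})\partial_x\partial_\mu\varphi(x)\big)\Big]\lambda(dx,da)\\
&+\tfrac12\iint\sum_e\sigma_e^0(t,x,a,\lambda)^\top\partial^2_\mu\varphi(x,x')\,\sigma_e^0(t,x',a',\lambda)\,\lambda(dx,da)\lambda(dx',da').
\end{align*}
The Bellman equation is
\begin{equation}\label{hjb}
-\inf_{\lambda\in\Pi(\mu)}\big[\Lc^\lambda v(t,\mu)+F(t,\lambda)\big]=0\quad\text{for }t<T,\qquad v(T,\cdot)=G.
\end{equation}

We only need very simple test functions. Let $\Tc$ be the vector space spanned by the functions
\[
\Phi(t,\la\chi,\mu\ra)\qquad\text{and}\qquad k(t)\Big\la\sum_{l=1}^dp(x_l),\mu\Big\ra,
\]
where $\chi\in C_c^\infty(\R^d;\R^N)$, $\Phi\in C_b^\infty(\R^{1+N})$, $k\in C^\infty(\R)$, and $p\in C^2(\R)$ has bounded second derivative. Finite gauges belong to $\Tc$. For $\varphi\in\Tc$, formula \eqref{fp} and the finite-dimensional It\^o formula show that $\Lc^{\lambda_s}\varphi(s,\mu_s)$ is the drift of $\varphi(s,\mu_s)$. Also, $(t,\lambda)\mapsto\Lc^\lambda\varphi(t,\mu)$ has the properties required of $F$ in (H2).

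\begin{Definition}
A function $u\in\Uc$ \emph{satisfies the subsolution inequality} if
\[
\inf_{\lambda\in\Pi(\mu)}\big[\Lc^\lambda\varphi(t,\mu)+F(t,\lambda)\big]\ge0
\]
whenever $\varphi\in\Tc$ and $u-\varphi$ has a finite global maximum at $(t,\mu)$ with $t<T$. The \emph{supersolution inequality}, for $w$ with $-w\in\Uc$, is defined with minima and with $\le0$. A \emph{viscosity subsolution} (resp.\ \emph{supersolution}) of \eqref{hjb} is a function of quadratic growth that satisfies the corresponding inequality and is at most (resp.\ at least) $G$ at time $T$. A \emph{viscosity solution} is both.
\end{Definition}

Enlarging the class of test functions, for instance to that of \cite{CGKPR}, or using local extrema, only strengthens the definition. Our comparison results therefore apply to these variants too.

\begin{Proposition}\label{exist}
The value function $v$ is a viscosity solution of \eqref{hjb}.
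\end{Proposition}

\begin{proof}
At a maximum of $v-\varphi$, apply \eqref{eqdpp} with a control that is constant in time and has $\Law(\xi,\alpha)=\lambda$, and let $t'\downarrow t$. This gives the subsolution inequality. At a minimum, an $r^2$-optimal control in \eqref{eqdpp} with $t'=t+r$ gives $\E\int_t^{t+r}I(s,\mu_s)\,ds\le r^2$, where $I=\inf_\lambda[\Lc^\lambda\varphi+F]$. By (H2) and gluing of couplings, $I$ is continuous with quadratic growth. Divide by $r$ and use \eqref{mom} to get $I(t,\mu)\le0$.
\end{proof}

The \emph{entropy} of $\mu$ is $\Ec(\mu)=\int\rho\log\rho\,dx$ if $\mu=\rho\,dx$, and $+\infty$ if $\mu$ has no density. It is convex, lower semicontinuous and finite on a dense subset of $\Pc(\R^d)$, and $-\Ec\in\Uc$. We can now state the main result.

\begin{Theorem}\label{main}
Assume {\rm(H1)} and {\rm(H2)}. Let $u$ be an upper semicontinuous viscosity subsolution and $w$ a lower semicontinuous viscosity supersolution of \eqref{hjb}.
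\begin{enumerate}
\item[(i)] We have $v\le w$ on $Q$, and $u(t,\mu)\le v(t,\mu)$ whenever $\Ec(\mu)<\infty$.
\item[(ii)] If $u$ is continuous, then $u\le v\le w$ on $Q$. In particular, $v$ is the unique viscosity solution of \eqref{hjb}.
\item[(iii)] If there are $a_0\in A$ and $c>0$ with $\sigma\sigma^\top(\cdot,\cdot,a_0,\cdot)\ge cI_d$, then $u\le v\le w$ on $Q$ without any continuity assumption on $u$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
In \cite{PW} the infimum in \eqref{hjb} runs over the laws $(\mathrm{Id},\tilde\alpha)_\#\mu$ with $\tilde\alpha$ Lipschitz. In the setting of Section 6 this gives the same equation. When the data depend on the law of the control, the whole of $\Pi(\mu)$ is needed. Indeed, let $\bb=0$, $G=0$, $A=[-1,1]$, and let $-F$ be the variance of the control. Then $v=t-T$, which violates the feedback form of the supersolution inequality at Dirac masses.
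\end{Remark}

\section{Monotone functions and their regularization}

Let $F$ be continuous with quadratic growth. We say that $U\in\Uc$ is \emph{$F$-monotone} for a given system if
\begin{equation}\label{mono}
U(t,\mu)\le\E\Big[U(t',\mu_{t'})+\int_t^{t'}F(s,\lambda_s)\,ds\Big]
\end{equation}
for all $t\le t'$ and all controls $(\xi,\alpha)$ at $(t,\mu)$ with $\alpha$ constant in time. By \eqref{eqdpp}, $v$ is $F$-monotone. By Lemma \ref{gauge}(i), subtracting a gauge preserves monotonicity. We write
\[
F^r(t,\lambda)=\sup\{F(t',\lambda'):|t-t'|+W_2(\lambda,\lambda')\le r\}.
\]

The next proposition says that monotone functions can serve as test functions. It will be important that the approximations do not depend on the system.

\begin{Proposition}\label{reg}
Fix a size $(L,\omega)$ and a coercive gauge $\Gamma$. Let $U_0,-w\in\Uc$ with $U_0-\Gamma-w\not\equiv-\infty$. There are $\varphi_k\in\Tc$, numbers $r_k\to0$, and points $z_k=(t_k,\mu_k)$ converging to a maximum point $z_*=(t_*,\mu_*)$ of $U_0-\Gamma-w$, with the following properties.
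\begin{enumerate}
\item[(i)] $w-\varphi_k$ has a finite global minimum at $z_k$.
\item[(ii)] Suppose $t_*<T$. For every system of size $(L,\omega)$ and every $F$ for which $U_0$ is $F$-monotone,
\[
\Lc^\lambda\varphi_k(z_k)+F^{r_k}(t_k,\lambda)\ge-r_k\qquad\text{for all }\lambda\in\Pi(\mu_k).
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $U=U_0-\Gamma$. By Lemma \ref{gauge}(ii), $U-w$ attains its maximum $M_*$ at some point $z^\circ=(t^\circ,\mu^\circ)$. Let $\eps>0$ be small. Choose
\[
\theta\in(0,\eps]\text{ with }\omega(\sqrt\theta)\le\eps,\qquad R\ge1/\eps\text{ with }\la\psi_R,\mu^\circ\ra\le\eps^3,\qquad\eta=\eps^2/R^2.
\]
The constants $C$ below do not depend on $\eps$, on the system, or on $F$. With $\kappa(s)=e^{K(T-s)}/\eps$, define for $t\in\R$ and $\nu\in\Pc(\R^d)$
\begin{equation}\label{supconv}
U^\eps(t,\nu)=\max_{(s,\tilde\mu)\in Q}\Big[U(s,\tilde\mu)-\kappa(s)W_2^2(\tilde\mu,\nu)-\frac{(t-s)^2}{\theta^2}\Big].
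\end{equation}
The maximum is attained, and $U^\eps$ is finite and locally Lipschitz.

\medskip\noindent\emph{Step 1: finite-dimensional smoothing.}
Fix $\zeta\in C_c^\infty((-3,3)^d;\R^d)$ equal to the identity on the ball of radius $2$. Let $\Theta(x)=R\zeta(x/R)$, and let $P$ be the map that $\Theta$ induces on the torus $\mathbb T=[-3R,3R)^d$. Let $Z$ be a random point of $\mathbb T$ whose density with respect to the normalized Haar measure is a product Fej\'er kernel. Take its degree so large that $\E|Z|^2\le\eta$. Let $\mathcal V$ be the finite-dimensional space of real trigonometric polynomials with mean zero and at most that degree in each variable.

If $\xi$ has law $\mu$ and is independent of $Z$, then $\Theta(\xi)+Z$ has density $1+c(\mu)$ on $\mathbb T$ with $c(\mu)\in\mathcal V$. Up to an additive constant, $c(\mu)=\la\chi,\mu\ra$ for some $\chi\in C_c^\infty(\R^d;\mathcal V)$. For $\gamma\in\mathcal V$ with $\|\gamma\|_\infty\le1/2$, let $\nu_\gamma(\mu)$ be the image under $P$ of the probability measure with density $1+(1-\eta)c(\mu)+\eta\gamma$. Choose a smooth probability density $\varrho$ on $\R\times\mathcal V$ supported in $\{|\tau|\le\eps\theta,\ \|\gamma\|_\infty\le1/2\}$, and set
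\[
\varphi^0(t,\mu)=\int U^\eps(t+\tau,\nu_\gamma(\mu))\,\varrho(\tau,\gamma)\,d\tau\,d\gamma.
\]
As a function of $(t,c(\mu))$, this is the convolution of a bounded Borel function with a smooth compactly supported kernel. Hence $\varphi^0\in\Tc$.

To realize $\nu_\gamma(\mu)$, take $Z'$ with density $1+\gamma$ and a Bernoulli variable $I$ of parameter $\eta$, with $\xi,Z,Z',I$ independent. Put
\[
Y(x)=P(\Theta(x)+Z)\ \text{ if }I=0,\qquad Y(x)=P(Z')\ \text{ if }I=1.
\]
Then $Y(\xi)$ has law $\nu_\gamma(\mu)$, and
\begin{equation}\label{Y}
|Y|\le CR,\qquad|DY|\le C,\qquad|D^2Y(x)|\le CR^{-1}1_{|x|\le CR}.
\end{equation}
Outside the event $\mathcal B=\{|\xi|>R\}\cup\{|Z|>R\}\cup\{I=1\}$ we have $Y(\xi)=\xi+Z$, $DY(\xi)=I_d$ and $D^2Y(\xi)=0$. The event $\{|Z|>R\}\cup\{I=1\}$ is independent of $\xi$ and has probability at most $2\eta$. Using \eqref{tail} and $\|\mu\|^2\le R^2+\E|\xi|^21_{|\xi|>R}$, we obtain
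\begin{equation}\label{D}
\E\big[(|\xi|^2+\|\mu\|^2+R^2)1_{\mathcal B}\big]+\E|Y(\xi)-\xi|^2\le C\,D(\mu),\qquad D(\mu):=\eps^2+\la\psi_R,\mu\ra.
\end{equation}

\noindent\emph{Step 2: the contact point.}
Let $\varphi^1=\varphi^0-\eps^{-2}e^{K(T-t)}\la\psi_R,\mu\ra$. Taking $z^\circ$ as a competitor in \eqref{supconv} and using \eqref{D} gives $(\varphi^1-w)(z^\circ)\ge M_*-C\eps$.

For any $(t,\mu)$, some $(\tau,\gamma)$ in the support of $\varrho$ satisfies $\varphi^0(t,\mu)\le U^\eps(t+\tau,\nu_\gamma(\mu))$. Let $(s,\tilde\mu)$ be a corresponding maximizer. By \eqref{D}, for small $\eps$,
\begin{equation}\label{up}
\begin{gathered}
(\varphi^1-w)(t,\mu)\le U(s,\tilde\mu)-w(t,\mu)-\tfrac12\mathfrak p+C\eps,\\
\mathfrak p:=\frac{W_2^2(\tilde\mu,\mu)}\eps+\frac{(t-s)^2}{\theta^2}+\frac{\la\psi_R,\mu\ra}{\eps^2}.
\end{gathered}
\end{equation}
Since $-w\in\Uc$, the right side is at most $U(s,\tilde\mu)+C(1+\|\tilde\mu\|^2)-\mathfrak p/4$, which is bounded above by Lemma \ref{gauge}(ii). Lemma \ref{gauge}(iii) gives a finite gauge $\Gamma'$ with $\Gamma'(z^\circ)\le\eps$ such that, for $\varphi=\varphi^1-\Gamma'$, the function $\varphi-w$ has a maximum at some $z_\eps$. The maximum is at least $M_*-C\eps$.

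At $z_\eps$ we therefore have $\mathfrak p\le C$ and $U(s,\tilde\mu)\ge-C$, and $(s,\tilde\mu)$ stays in a fixed compact set. Along a sequence $\eps\to0$, the points $(s,\tilde\mu)$ and $z_\eps$ converge to a common limit $z_*$. By \eqref{up} and semicontinuity, $z_*$ maximizes $U-w$. This proves (i).

From now on $(t,\mu)=z_\eps$. We have $D(\mu)\le C\eps^2$ and $\|\mu\|\le R$. Using $(s,\tilde\mu)$ as a competitor shows that $U^\eps(t+\tau,\nu_\gamma(\mu))\ge-C$ for \emph{every} $(\tau,\gamma)$ in the support of $\varrho$. Since $U$ is bounded above, every corresponding maximizer, again denoted by $(s,\tilde\mu)$, satisfies
\begin{equation}\label{close}
\Delta^2:=W_2^2(\tilde\mu,\nu_\gamma(\mu))\le C\eps,\qquad|t-s|\le C\theta\le\sqrt\theta.
\end{equation}
If $t_*<T$, then $t,s<T$ for small $\eps$ in our sequence.

\medskip\noindent\emph{Step 3: the differential inequality.}
Fix the system, $F$, $\lambda\in\Pi(\mu)$, and $(\tau,\gamma)$ with a maximizer $(s,\tilde\mu)$. Let $(\xi,\alpha)$ have law $\lambda$ and be independent of $(Z,Z',I)$. By gluing, take $\tilde\xi$ of law $\tilde\mu$ with $\E|\tilde\xi-Y(\xi)|^2=\Delta^2$. Let $X_r$ and $\tilde X_r$ solve \eqref{sde} from $(t,\xi)$ and $(s,\tilde\xi)$, with the constant control $\alpha$ and the same noises. Here $r$ is the elapsed time. Given $B^0$, the variable $Y(X_r)$ has law $\nu_\gamma(\mu_r)$.

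Use $(s+r,\tilde\mu_r)$ as a competitor in \eqref{supconv}, and then the monotonicity of $U$. With $e(r)=\E|\tilde X_r-Y(X_r)|^2$ this gives
\begin{multline}\label{dini}
\E\,U^\eps(t+\tau+r,\nu_\gamma(\mu_r))-U^\eps(t+\tau,\nu_\gamma(\mu))\\
\ge-\E\int_0^rF(s+r',\tilde\lambda_{r'})\,dr'-\big[\kappa(s+r)e(r)-\kappa(s)e(0)\big].
\end{multline}
Let $\mathbf y$ be the triple of It\^o coefficients of $Y(X_r)$ at $r=0$. Outside $\mathcal B$ it equals $\bb(t,\xi,\alpha,\lambda)$. On $\mathcal B$ it is bounded by $C(1+|\xi|+\|\mu\|)$, by \eqref{Y} and $\|\mu\|\le R$. So (H1), \eqref{D} and \eqref{close} yield
\[
\big\|\bb(s,\tilde\xi,\alpha,\tilde\lambda_0)-\mathbf y\big\|_{L^2}\le\omega(\sqrt\theta)+2L\|\tilde\xi-\xi\|_{L^2}+C\eps\le2L\Delta+C\eps.
\]
By It\^o's formula, $e'(0)\le(1+8L^2)\Delta^2+C\eps^2$. Since $\kappa'=-K\kappa$ and $e(0)=\Delta^2$, the bracket in \eqref{dini} has derivative at most $C\eps$ at $r=0$. Also $|s-t|+W_2(\tilde\lambda_0,\lambda)\le C\sqrt\eps$.

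By \eqref{mom} and \eqref{Y}, the right side of \eqref{dini} divided by $r$ is bounded below, uniformly in small $r$ and in $(\tau,\gamma)$. Divide by $r$, integrate the left side against $\varrho$, and apply Fatou's lemma. We get
\[
\Lc^\lambda\varphi^0(t,\mu)\ge-F^{C\sqrt\eps}(t,\lambda)-C\eps.
\]
Finally, $\varphi^0-\varphi$ is a finite gauge, so $\Lc^\lambda\varphi\ge\Lc^\lambda\varphi^0$ by Lemma \ref{gauge}(i). This proves (ii).
\end{proof}

\begin{Corollary}\label{cor}
Let the system and $F$ satisfy {\rm(H1)} and {\rm(H2)}.
\begin{enumerate}
\item[(a)] If $U$ is $F$-monotone, $w$ satisfies the supersolution inequality, and $U(T,\cdot)\le w(T,\cdot)$, then $U\le w$.
\item[(b)] If $A$ is a single point and $u\in\Uc$ satisfies the subsolution inequality, then $u$ is $F$-monotone.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) Suppose $U>w$ at some point. Choose $c>0$ and a coercive gauge $\Gamma$ such that $U_0-\Gamma>w$ at that point, where $U_0=U-c(T-t)$. The function $U_0$ is $(F-c)$-monotone. In Proposition \ref{reg} we have $t_*<T$, by the terminal inequality. The supersolution inequality at $z_k$ and property (ii) give
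\[
c\le r_k+\sup_{\lambda\in\Pi(\mu_k)}(F^{r_k}-F)(t_k,\lambda).
\]
The right side tends to zero by (H2), a contradiction.

(b) Fix $t'\le T$ and a continuous $g\ge u(t',\cdot)$ of quadratic growth. Let
\[
V(t,\mu)=\E\Big[g(\mu_{t'})+\int_t^{t'}F(s,\lambda_s)\,ds\Big],\qquad t\le t'.
\]
By Proposition \ref{dpp}, $-V$ is continuous and $(-F)$-monotone on $[0,t']$. The function $-u$ satisfies the supersolution inequality with cost $-F$ on that interval. Indeed, a maximum of $u-\varphi$ over $[0,t']\times\Pc(\R^d)$ at a time $t<t'$ becomes global after adding $k(\cdot)(1+\|\mu\|^2)$ to $\varphi$, where $k\ge0$ vanishes near $t$ and is large on $[t',T]$. By (a), $u\le V$. Now let $g$ decrease to $u(t',\cdot)$.
\end{proof}

\section{Viscosity solutions: the comparison principle}

In view of Corollary \ref{cor}(a), it remains to show that subsolutions are monotone, at least on measures of finite entropy.

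\subsection{Entropy estimates}

Let $A_0=\{a_1,\dots,a_J\}\subset A$. For a probability kernel $q=(q_j(x))_{j\le J}$, write $\mu\otimes q=\sum_jq_j\mu\otimes\delta_{a_j}$. Its entropy with respect to the product of the Lebesgue and counting measures is
\[
\Ec(\mu\otimes q)=\Ec(\mu)+\Big\la\sum_jq_j\log q_j,\mu\Big\ra.
\]
For any positive kernel $\hat q$, nonnegativity of relative entropy gives
\begin{equation}\label{gibbs}
\Ec(\mu)\le\Ec(\mu\otimes q)-\la\log\hat q,\mu\otimes q\ra.
\end{equation}

Let $(b_j,\sigma_j,\sigma_j^0)$, $j\le J$, be continuous functions of $(t,x)$ that are $L$-Lipschitz in $x$, and let $\mathsf L_j$ be the associated operators. Let $q$ be smooth, positive, and constant outside a compact set. The \emph{averaged system} is the uncontrolled system
\begin{equation}\label{avg}
\bar b=\sum_jq_jb_j,\qquad\bar\sigma^0=\sum_jq_j\sigma^0_j,\qquad\bar\sigma=\big(\sqrt{q_j}\,\sigma_j,\ \sqrt{q_j}\,(\sigma_j^0-\bar\sigma^0)\big)_{j\le J}.
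\end{equation}
Its coefficients are Lipschitz in $x$, and its operator is $\sum_jq_j\mathsf L_j$. For $h=(h^e)_{e\le n_0}$ we write $\sigma^0:Dh=\sum_e\sigma_e^0\cdot\nabla h^e$.

\begin{Lemma}\label{ent}
Let $h_j\in C_c^\infty(\R^d;\R^{n_0})$ satisfy $\sum_jq_jh_j=0$. If $\Ec(\mu)<\infty$, then along the averaged system
\begin{gather*}
\E\,\Ec(\mu_{t'})\le\Ec(\mu)+\E\int_t^{t'}\la\mathsf e(s,\cdot),\mu_s\ra\,ds,\\
\mathsf e:=C_0+\sum_jq_j\Big(-\mathsf L_j\log q_j-\sigma_j^0:Dh_j+\tfrac12|h_j|^2\Big).
\end{gather*}
The constant $C_0$ depends only on $L$ and $d$.
\end{Lemma}

\begin{proof}
Write $\mathsf H(X|\mathcal G)=\E\,\Ec(\Law(X|\mathcal G))$. Divide $[t,t']$ into steps $[t_i,t_{i+1}]$ of length $\Delta$. Let $\beta_i,\beta_i^0$ be the increments of $B,B^0$, truncated coordinatewise at $\pm\Delta^{1/3}$. Starting from $X_0$ of law $\mu$, draw $j_i$ with law $q(X_i)$ using fresh randomness, and set
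\[
X_{i+1}=X_i+b_{j_i}(t_i,X_i)\Delta+\sigma_{j_i}(t_i,X_i)\beta_i+\sigma^0_{j_i}(t_i,X_i)\beta_i^0.
\]

For small $\Delta$ and fixed $(j_i,\beta_i,\beta^0_i)$, the map $X_i\mapsto X_{i+1}$ is a bi-Lipschitz bijection. Its derivative is almost everywhere $I_d+E$ with $|E|\le1/2$, and $-\log\det(I_d+E)\le-\tr E+C|E|^2$. The increments are centered and independent of $(X_i,j_i)$, so the last expression has expectation at most $C_0\Delta$. Convexity of the entropy and the change of variables formula give
\begin{equation}\label{jac}
\mathsf H(X_{i+1},j_i|B^0)\le\mathsf H(X_{i+1},j_i|B^0,\beta_i)\le\mathsf H(X_i,j_i|B^0)+C_0\Delta.
\end{equation}
Here $\mathsf H(X_i,j_i|B^0)=\mathsf H(X_i|B^0)+\E\log q_{j_i}(X_i)$.

For small $\Delta$, $\hat q_j=q_j(1+h_j\cdot\beta_i^0)$ is a positive probability kernel, measurable with respect to $B^0$. Apply \eqref{gibbs} with this kernel, conditionally on $B^0$:
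\begin{align*}
\mathsf H(X_{i+1}|B^0)-\mathsf H(X_i|B^0)&\le C_0\Delta-\E\big[\log\hat q_{j_i}(X_{i+1})-\log q_{j_i}(X_i)\big]\\
&=\Delta\,\E\,\mathsf e(t_i,X_i)+o(\Delta).
\end{align*}
The last equality is a second-order Taylor expansion. It is uniform, since $q$ and $h$ are constant outside a compact set and $|X_{i+1}-X_i|\le C\Delta^{1/3}(1+|X_i|)$.

The local means and covariances of the Markov chain $(t_i,X_i,B^0_{t_i})$ converge locally uniformly to those of $(s,X_s,B^0_s)$ under \eqref{avg}. Its jumps vanish, and the limiting martingale problem is well posed. Hence the chain converges in law \cite[Theorem 11.2.3]{SV}, and its second moments are bounded. Finally, up to a constant, $\mathsf H(X|B^0)+\E|X|$ is the relative entropy of $\Law(X,B^0)$ with respect to the product of $ce^{-|x|}dx$ and the Wiener measure. It is therefore weakly lower semicontinuous. Sum over $i$ and let $\Delta\to0$.
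\end{proof}

\begin{Lemma}\label{ell}
Under the assumption of Theorem \ref{main}(iii), the flow with constant control $a_0$ from any $(t,\mu)$ satisfies $\Ec(\mu_{t'})<\infty$ almost surely, for each $t'>t$.
\end{Lemma}

\begin{proof}
Regard $(\lambda_s)$ as a given continuous process adapted to $B^0$. The matrix $\sigma'=(\sigma\sigma^\top-\frac c2I_d)^{1/2}$ is a Lipschitz function of $\sigma$. Indeed, $\sigma\mapsto(\sigma\sigma^\top)^{1/2}$ is Lipschitz \cite{AY}, and so is $r\mapsto\sqrt{r^2-c/2}$ on $[\sqrt c,\infty)$. Replacing $\sigma\,dB$ by $\sigma'dB'+\sqrt{c/2}\,dB''$, with independent Brownian motions $B',B''$, does not change the law of $(X,B^0)$.

Use the preceding Euler scheme with $J=1$ for the terms in $ds$, $dB'$ and $dB^0$, and add the untruncated increment of $\sqrt{c/2}\,B''$ after each step. Put $N_i=\exp(-\frac2d\mathsf H(X_i|B^0))\ge0$. Estimate \eqref{jac} still holds. The entropy power inequality \cite[Theorem 17.7.3]{CT} states that $e^{-2\Ec/d}$ is superadditive under convolution. Apply it given $B^0$, and use Jensen's inequality for the convex function $x\mapsto\log(e^x+\text{const})$. This gives
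\[
N_{i+1}\ge e^{-C\Delta}N_i+\pi e\,c\Delta.
\]
So the final value of $N_i$ is bounded below by a positive number, uniformly in $\Delta$. The scheme converges in $L^2$, and lower semicontinuity gives $\E\,\Ec(\mu_{t'})<\infty$.
\end{proof}

\subsection{Test functions of the joint law}

When $\alpha$ is constant in time, the pair $(X_s,\alpha)$ is the state of an uncontrolled system on $\R^{d+m}$. We call it the \emph{joint system} and denote its generator by $\hat\Lc$. To define it everywhere, extend $\bb$ to $a\in\R^m$ and $\lambda\in\Pc(\R^{d+m})$ by McShane's formula, and extend $F$ by Tietze's theorem. Then (H1) and (H2) hold in dimension $d+m$. For $A_0$ as above, set $\Ec(\lambda)=+\infty$ if $\lambda$ is not carried by $\R^d\times A_0$.

\begin{Proposition}\label{joint}
Let $u$ be a viscosity subsolution of \eqref{hjb} and let $\delta>0$. Then
\[
\hat u(t,\lambda)=u(t,\mu)-\delta\,\Ec(\lambda)
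\]
satisfies the subsolution inequality for the joint system, with cost $F+C_0\delta$.
\end{Proposition}

\begin{proof}
The function $\hat u$ belongs to the class $\Uc$ in dimension $d+m$. Let $\hat u-\varphi$ have a finite maximum $M_0$ at $(t_0,\lambda_0)$ with $t_0<T$, and put $z_0=(t_0,\mu_0)$. The test function has the form
\[
\varphi(t,\lambda)=\Phi(t,\la\chi,\lambda\ra)+\la\pi_1(t,x)+\pi_2(t,a),\lambda\ra,\qquad\chi\in C_c^\infty(\R^{d+m};\R^N).
\]
We must prove that $\hat\Lc\varphi(t_0,\lambda_0)+F(t_0,\lambda_0)+C_0\delta\ge0$. We identify a function $k$ on $\R^d\times A_0$ with the family $k_j=k(\cdot,a_j)$. Gradients act on $x$.

\medskip\noindent\emph{Step 1: the control is a Gibbs kernel.}
Let $g=D\Phi(t_0,\la\chi,\lambda_0\ra)\cdot\chi+\pi_1(t_0,\cdot)+\pi_2(t_0,\cdot)$ be the linear derivative of $\varphi$ at the maximum point. Put
\[
q_j=\frac{e^{-g_j/\delta}}{\sum_ie^{-g_i/\delta}}.
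\]
The differences $g_i-g_j$ are smooth and constant outside a compact set, and so is $q$. The function $g^*=g_j+\delta\log q_j$ does not depend on $j$.

Write $\lambda_0=\mu_0\otimes p$. Moving from $\lambda_0$ towards $\mu_0\otimes q$ does not change the first marginal. So maximality and the convexity of $\Ec$ give
\[
0\le\la g,\mu_0\otimes q-\lambda_0\ra+\delta\big(\Ec(\mu_0\otimes q)-\Ec(\lambda_0)\big)=-\delta\Big\la\sum_jp_j\log\frac{p_j}{q_j},\mu_0\Big\ra.
\]
Hence $\lambda_0=\mu_0\otimes q$.

\medskip\noindent\emph{Step 2: a corrector for the common noise.}
In this step $\sigma^0$ is evaluated at $(t_0,x,a,\lambda_0)$. Write $\bar k=\sum_jq_jk_j$, and let $\mathcal S$ be the span of the components of $\chi-\bar\chi$. Since $\mu_0$ has a density, a function of $\mathcal S$ that vanishes $\lambda_0$-a.e.\ has a gradient that vanishes $\lambda_0$-a.e. So for each $e\le n_0$ there is $h^e\in\mathcal S$ with
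\[
\la h^ek,\lambda_0\ra=\la\sigma_e^0\cdot\nabla k,\lambda_0\ra\qquad\text{for all }k\in\mathcal S.
\]
The functions $h_j$ are smooth and compactly supported, and $\bar h=0$. Taking $k=h^e$, and then the components of $\chi-\bar\chi$, we find
\begin{equation}\label{corr}
\la|h|^2,\lambda_0\ra=\la\sigma^0:Dh,\lambda_0\ra,\qquad
V_e:=\la\sigma_e^0\cdot\nabla\bar\chi+h^e\chi,\lambda_0\ra=\la\sigma_e^0\cdot\nabla\chi,\lambda_0\ra.
\end{equation}

For $y\in\R^{n_0}$, define the kernel $q^y_j=q_j(1+h_j\cdot\iota(y))$. Here $\iota$ is smooth, compactly supported, equal to the identity near $0$, and such that $|h_j\cdot\iota|\le1/2$. Let $(\zeta_i)\subset C_c^\infty(\R^d)$ be a sequence that separates measures and is bounded in $C^2$. Put
\begin{align*}
\Lambda(t,\mu)&=(t-t_0)^2+\sum_i2^{-i}\la\zeta_i,\mu-\mu_0\ra^4,\\
S(t,\mu,y)&=\varphi(t,\mu\otimes q^y)+\delta\Big\la\sum_jq_j^y\log q_j^y,\mu\Big\ra+\Lambda(t,\mu).
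\end{align*}
By the maximality of $(t_0,\lambda_0)$,
\begin{equation}\label{strict}
u(t,\mu)-\delta\,\Ec(\mu)-S(t,\mu,y)\le M_0-\Lambda(t,\mu),\qquad\text{with equality at }(z_0,0).
\end{equation}

\noindent\emph{Step 3: a monotone function.}
Let $\lambda'\in\Pc(\R^d\times A_0)$ satisfy $\|\lambda'\|\le\|\lambda_0\|+1$. The \emph{frozen system} with parameter $\lambda'$ is the averaged system \eqref{avg} built from the coefficients $\bb(t,x,a_j,\lambda')$. All frozen systems have a common size, and we choose $K$ and the gauges for this size. If $\lambda'=\mu\otimes q$, the generator of the frozen system at $(t,\mu)$ coincides on $\Tc$ with the operator $\Lc^{\lambda'}$ of the original problem.

Let $f(\lambda';t,\mu,y)$ be the sum of two terms. The first is the drift at $s=t$ of $S(s,\mu_s,y+B^0_s-B^0_t)$ along the frozen system. The second is $\delta\la\mathsf e(t,\cdot),\mu\ra$, with $\mathsf e$ from Lemma \ref{ent}. The function $f$ is jointly continuous, has quadratic growth, and does not depend on $y$ outside a compact set. We claim that
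\begin{equation}\label{cancel}
f(\lambda_0;z_0,0)=\hat\Lc\varphi(t_0,\lambda_0)+C_0\delta.
\end{equation}
The drift of $\Lambda$ vanishes at $z_0$. After linearizing $\Phi$ at $(t_0,\la\chi,\lambda_0\ra)$, the remaining part of $S$ is the integral against $\mu$ of
\[
\sum_jq_j^y(g_j+\delta\log q_j^y)=g^*+\frac\delta2\sum_jq_j(h_j\cdot y)^2+O(|y|^3).
\]
The coefficient of $dB^{0,e}$ in the differential of $\la\chi,\mu_s\otimes q^{B^0_s-B^0_{t_0}}\ra$ at $s=t_0$ is $V_e$. Therefore
\begin{align*}
f(\lambda_0;z_0,0)={}&\partial_t\varphi+\big\la\mathsf Lg^*+\tfrac\delta2|h|^2,\lambda_0\big\ra+\tfrac12\sum_eD^2\Phi[V_e,V_e]\\
&+\delta\big\la C_0-\mathsf L\log q-\sigma^0:Dh+\tfrac12|h|^2,\lambda_0\big\ra.
\end{align*}
Now $g^*-\delta\log q=g$, and by \eqref{corr} the terms in $h$ cancel and $V_e$ is the coefficient for the joint system. This proves \eqref{cancel}.

For $M>0$ define
\begin{align*}
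U_0(t,\mu)&=-\delta\,\Ec(\mu)-\min_y\big[S(t,\mu,y)+e^{M(t_0-t)}|y|^4\big],\\
F_{\lambda'}(t,\mu)&=\max_y\big[f(\lambda';t,\mu,y)+e^{M(t_0-t)}\big((2n_0+4)|y|^2-M|y|^4\big)\big].
\end{align*}
Then $U_0\in\Uc$, and $F_{\lambda'}(t,\mu)$ is jointly continuous with quadratic growth. Start from a minimizer $y$ and use $y+B^0_{t'}-B^0_t$ as a competitor at time $t'$. It\^o's formula and Lemma \ref{ent} then show that $U_0$ is $F_{\lambda'}$-monotone for the frozen system with parameter $\lambda'$. Note that $U_0$ does not depend on $\lambda'$.

\medskip\noindent\emph{Step 4: conclusion.}
Let $\Gamma$ be a coercive gauge that is finite at $z_0$, and let $\varsigma>0$. Apply Proposition \ref{reg} to $U_0$, $w=-u$ and the gauge $\varsigma\Gamma$. By \eqref{strict}, the limit point $z_*$ satisfies $\Lambda(z_*)+\varsigma\Gamma(z_*)\le\varsigma\Gamma(z_0)$. So it stays in a compact set, and it tends to $z_0$ as $\varsigma\to0$. For small $\varsigma$ and large $k$, we thus have $t_*<T$, and $\lambda_k=\mu_k\otimes q$ is an admissible parameter.

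The function $u+\varphi_k$ has a maximum at $z_k$, so the subsolution inequality gives
\[
\Lc^{\lambda_k}\varphi_k(z_k)\le F(t_k,\lambda_k).
\]
Proposition \ref{reg}(ii), applied to the frozen system with parameter $\lambda_k$, gives
\[
\Lc^{\lambda_k}\varphi_k(z_k)+F_{\lambda_k}^{r_k}(z_k)\ge-r_k.
\]
Let $k\to\infty$ and then $\varsigma\to0$ to obtain $F(t_0,\lambda_0)+F_{\lambda_0}(z_0)\ge0$. As $M\to\infty$, $F_{\lambda_0}(z_0)$ tends to $f(\lambda_0;z_0,0)$. We conclude by \eqref{cancel}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\bar u$ be the upper semicontinuous envelope on $Q$ of the restriction of $u$ to $\{\Ec(\mu)<\infty\}$. Then $\bar u\in\Uc$ and $\bar u\le u$, with equality at measures of finite entropy. We claim that $\bar u$ is $F$-monotone.

First let $\lambda\in\Pi(\mu)$ be carried by $\R^d\times A_0$ for some finite $A_0$, with $\Ec(\mu)<\infty$. Then $\Ec(\lambda)<\infty$. By Proposition \ref{joint} and Corollary \ref{cor}(b), applied to the joint system,
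\[
u(t,\mu)-\delta\,\Ec(\lambda)\le\E\Big[u(t',\mu_{t'})-\delta\,\Ec(\lambda_{t'})+\int_t^{t'}F(s,\lambda_s)\,ds\Big]+C_0\delta T.
\]
The left side is finite. So $\Ec(\lambda_{t'})$, and hence $\Ec(\mu_{t'})$, is almost surely finite, and we may replace $u$ by $\bar u$ on the right. Since $-\Ec(\lambda_{t'})\le C(1+\|\lambda_{t'}\|^2)$, letting $\delta\to0$ gives \eqref{mono} for $\bar u$ at $(t,\lambda)$.

For general $t<t'$ and $\lambda$, choose $(t_i,\mu_i)\to(t,\mu)$ with $\Ec(\mu_i)<\infty$ and $u(t_i,\mu_i)\to\bar u(t,\mu)$. By gluing and by discretizing the control, choose $\lambda_i\in\Pi(\mu_i)$ with finitely many control values and $\lambda_i\to\lambda$. The corresponding flows converge, by \eqref{mom} and \eqref{stab} for the joint system. Upper semicontinuity of $\bar u$ and uniform integrability let us pass to the limit in \eqref{mono}. This proves the claim.

By Proposition \ref{exist}, $v$ is a supersolution, so Corollary \ref{cor}(a) gives $\bar u\le v$. Since $v$ is $F$-monotone, the same corollary gives $v\le w$. This is (i). If $u$ is continuous then $\bar u=u$, which gives (ii).

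For (iii), note that $u$ satisfies the subsolution inequality for the control set $\{a_0\}$. By Corollary \ref{cor}(b), Lemma \ref{ell} and (i), along the flow with control $a_0$ we have
\[
u(t,\mu)\le\E\Big[v(t',\mu_{t'})+\int_t^{t'}F(s,\lambda_s)\,ds\Big],\qquad t<t'\le T.
\]
Letting $t'\downarrow t$ gives $u(t,\mu)\le v(t,\mu)$. \qed

\section{The case of closed-loop controls}

Let $v_c$ be the value function of \cite{PW}. It is obtained by restricting the infimum to feedbacks $\alpha_s=\tilde\alpha(s,X_s,\mu_s)$ that are Lipschitz in $(x,\mu)$, uniformly in time. Section 6 of \cite{PW} discusses whether $v_c=v$, and obtains equality when the Bellman equation has a smooth solution with a Lipschitz optimizer. For related equivalence results with measurable feedbacks, see \cite{Lac,Dje}.

In this section we assume that $\sigma^0=0$, that $A$ is compact and convex, and that $b$ and $\sigma$ depend on $\lambda$ only through $\mu$. We also assume that $F(t,\lambda)=\la f(t,\cdot,\cdot,\mu),\lambda\ra$, where $f$ is continuous and $|f|\le C(1+|x|^2+\|\mu\|^2)$.

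\begin{Proposition}\label{closed}
The function $v_c$ is an upper semicontinuous viscosity subsolution of \eqref{hjb}. It equals $v$ at every measure of finite entropy, and its lower semicontinuous envelope is $v$. Under the assumption of Theorem \ref{main}(iii), $v_c=v$ everywhere.
\end{Proposition}

\begin{proof}
The cost of a fixed feedback is continuous in $(t,\mu)$, so $v_c$ is upper semicontinuous. It has quadratic growth and satisfies $v_c\ge v$. By \cite[Theorem 3.1]{PW}, it satisfies \eqref{eqdpp} with the infimum taken over feedbacks. As in Proposition \ref{exist}, at a maximum of $v_c-\varphi$ we get $\Lc^\lambda\varphi+F\ge0$ for every $\lambda=(\mathrm{Id},\tilde\alpha)_\#\mu$ with $\tilde\alpha$ Lipschitz.

This expression is the $\lambda$-integral of a continuous function of $(x,a)$ that does not depend on the choice of $\lambda\in\Pi(\mu)$. Its infimum over $\Pi(\mu)$ is attained by a measurable selection $x\mapsto a(x)$. Since $A$ is convex, this selection is a $\mu$-a.e.\ limit of Lipschitz $A$-valued maps. So $v_c$ is a subsolution. The rest follows from Theorem \ref{main} and the density of measures of finite entropy.
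\end{proof}

\begin{Example}[Semicontinuous comparison fails at Dirac masses]\label{ex1}
Take $d=1$, $A=[-1,1]$, $b=a$, $\sigma=0$, $F=0$ and $G(\mu)=-\mathrm{Var}(\mu)$. A Lipschitz feedback moves a Dirac mass without splitting it, so $v_c(t,\delta_x)=0$. The open-loop control equal to $\pm1$ with probability $1/2$ each gives $v(t,\delta_x)\le-(T-t)^2$. Thus the upper semicontinuous subsolution $v_c$ exceeds the continuous solution $v$ at $(t,\delta_x)$ for all $t<T$.

By Proposition \ref{closed}, $v_c$ is discontinuous at these points. The data satisfy the assumptions of \cite[Section 5]{PW}, whose two propositions together would force $v_c$ to be continuous. They therefore cannot both hold as stated.
\end{Example}

\begin{Example}[Uniqueness fails without convexity]\label{ex2}
Let $d=1$, $H(p)=\max(p(1-p),0)$ and $r(\mu)=\mathrm{Var}(\mu)^{1/2}$. Consider
\[
-\partial_tu+H\big(\|\partial_\mu u\|_{L^2(\mu)}\big)=0,\qquad u(T,\mu)=-r(\mu).
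\]
With $s=T-t$ and $r=r(\mu)$, define
\[
u_1=-r,\qquad u_2=\begin{cases}-r&\text{if }r\ge s,\\-(r+s)^2/(4s)&\text{if }r<s.\end{cases}
\]
These functions are Lipschitz and differ on $\{r<s\}$. Both are viscosity solutions, for $\Tc$ and for any class of test functions with continuously Fr\'echet differentiable lifts.

To see this, note that on $\{r>0\}$ the lift of $r$ is differentiable with a gradient of norm one. Both functions are $C^1$ in $(s,r)$ for $s,r>0$ and satisfy $\partial_su+H(|\partial_ru|)=0$, so they solve the equation classically there. At a Dirac mass they decrease to first order when the mass is split symmetrically, so no test function touches them from below. A test function $\varphi$ touching from above has $\partial_\mu\varphi=0$, by translation invariance of $u_i$. It also has $\partial_t\varphi\ge\partial_tu_i\ge0$. Hence $-\partial_t\varphi+H(0)\le0$.
\end{Example}

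\begin{Remark}
We do not know whether finite entropy in Theorem \ref{main}(i) can be replaced by the absence of atoms. Example \ref{ex2} is degenerate, and it does not rule out comparison for uniformly elliptic nonconvex equations, which is known in the semilinear case \cite{DJS}.
\end{Remark}

\end{document}
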